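\documentclass[preprint,11pt,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\V}{\vec{\cal V}}
\newcommand{\vk}{\vec{k}}
\newcommand{\vq}{\vec{q}}
\newcommand{\vx}{\vec{x}}

\begin{document}

\title{Massive photons without cosmic birefringence from modulated Lorentz symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Standard Model Extension, a constant Carroll-Field-Jackiw vector gives the photon an effective, gauge invariant mass. It also rotates the polarisation in proportion to distance, so that polarimetry confines this mass below about $10^{-35}$ eV. We show that the two effects separate when the vector varies in space. For a static, statistically homogeneous breaking vector $\V$ (constant, periodic, almost periodic or random), we prove that high frequency light obeys the de Broglie-Proca dispersion law with $m_\gamma^2=\langle|\V|^2\rangle/4$, up to a local rotation of its polarisation. The mass is common to both polarisations and is isotropic, however anisotropic the background. The error is bounded explicitly in the energy norm, with no ray approximation. For smooth periodic backgrounds, the law holds on a time scale growing as the square of the frequency, which is optimal. A mass of $10^{-19}$ eV, and thereby a delay of 120 ps at 1 MHz over 4 kpc, can coexist with a rotation that never exceeds $10^{-4}$ rad.
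\end{abstract}

\maketitle

The Standard Model keeps the photon massless by gauge invariance and Lorentz Symmetry (LoSy) together. If LoSy is given up, as in the Standard Model Extension (SME) \cite{ck}, an effective mass may appear while gauge invariance is left intact. The simplest mechanism is the Carroll-Field-Jackiw (CFJ) term \cite{cfj}, which couples the photon to a background vector ${\cal V}_\mu$. In its Super Symmetry (SuSy) completion, this vector is the gradient of a background scalar \cite{belich}.

Bonetti, dos Santos Filho, Helay\"el-Neto and Spallicci \cite{bonetti1,bonetti2} computed the group velocities for a constant ${\cal V}_\mu$. They found a delay proportional to $1/\omega^2$, as for a de Broglie-Proca (dBP) photon, and read off a mass proportional to $|\V|$, with a factor depending on the direction. For $|\V|=10^{-19}$ eV, they proposed a search at MHz frequencies. Delays of the same form have since been confronted with fast radio bursts \cite{ribeiro}.

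The obstacle to this proposal, noted in \cite{bonetti1}, is birefringence. A constant vector turns the plane of polarisation by an angle proportional to the distance. The Cosmic Microwave Background (CMB) now gives $|\vec k_{AF}|<0.74\times10^{-44}$ GeV \cite{caloni}, where $|\V|=2|\vec k_{AF}|$. The mass is then sixteen orders of magnitude below the proposed value.

Varying backgrounds arise naturally from varying couplings \cite{klp} and from axions. The rotation then depends only on the values of the scalar at the ends of the path \cite{hs}. The closest antecedent of our result is due to McDonald and Ventura \cite{mv}, who extended \cite{blas}. Using ray optics, and discarding the second derivatives of the scalar, they obtained the local group velocity $1+{\cal V}^\mu{\cal V}_\mu/8\omega^2$. For a weak modulation, however, the discarded terms are larger than the mass term, and diffraction sets in long before the mass is felt. Band structures have been studied for backgrounds depending on one coordinate \cite{oy,yao}, and averaged refraction for scalar waves \cite{rd}.

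In this letter, we establish the dBP law from the full field equations, for three dimensional backgrounds and finite energy signals, with explicit errors. The mass turns out to be set by the mean square of $\V$, whereas the rotation per unit length is set by its mean. The polarimetric limit on the mass is thereby removed. Our proof uses a regularised corrector, an idea taken from long time homogenisation \cite{bg,dgs}, and the standard estimate for the Sylvester equation \cite{dk,br}.

We set $c=\hbar=1$. The CFJ Lagrangian (Class I in \cite{bonetti1}) is
\beq
L=-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12{\cal V}_\mu A_\nu\tilde F^{\mu\nu}~.
\eeq
It is gauge invariant when ${\cal V}_\mu$ is a gradient. We take a static background, ${\cal V}_0=0$ and $\V=\nabla\Theta(\vx)$; any constant space-like vector is brought to this form by a boost. We assume that $\V$ and its first derivatives are continuous and bounded, and write $v=\sup|\V|$. Up to the conventional sign of $\V$, the field equations are
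\beq
\partial_t\vec E=\nabla\times\vec B+\V\times\vec E~,\quad
\partial_t\vec B=-\nabla\times\vec E~,\quad
\nabla\cdot\vec E=\V\cdot\vec B~,\quad
\nabla\cdot\vec B=0~.
\label{field}
\eeq

We work with complex solutions, whose real parts are the physical fields. Following \cite{hs}, we take out the local rotation of the polarisation by $\Theta/2$, and define
\beq
\phi_\pm=e^{\pm i\Theta/2}\,\frac{\vec E\pm i\vec B}{\sqrt2}~,\qquad
w=e^{i\Theta}~,\qquad
b=\frac12\nabla w=\frac i2w\V~.
\label{phi}
\eeq
The pair $\phi=(\phi_+,\phi_-)$ is gauge invariant, and $\|\phi\|^2=\int(|\vec E|^2+|\vec B|^2)\,d^3x$ is twice the energy. The first two of Eqs. (\ref{field}) become, with no approximation,
\beq
i\partial_t\phi=H\phi~,\qquad H=H_0+W~,\qquad
H_0=\begin{pmatrix}\nabla\times&0\\0&-\nabla\times\end{pmatrix},\qquad
W=\begin{pmatrix}0&b\times\\-\bar b\times&0\end{pmatrix},
\label{H}
\eeq
where the bar denotes complex conjugation. The operator $W$ is Hermitian with norm $v/2$, so $H$ is self-adjoint. The two Gauss laws read $C\phi=0$, with
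\begin{align}
C\phi&=\left(\nabla\cdot\phi_+-b\cdot\phi_-\,,\ \nabla\cdot\phi_--\bar b\cdot\phi_+\right),\nonumber\\
C^\dagger\chi&=-\left(\nabla\chi_++b\chi_-\,,\ \nabla\chi_-+\bar b\chi_+\right).
\end{align}
Since $\nabla\times b=0$ and $b\times\bar b=0$, we have $CH=0$, and thus $HC^\dagger=0$. Let $P$ be the spectral projector of $H$ on the strictly positive frequencies. Then $PC^\dagger=0$, and every field in the range of $P$ satisfies the Gauss laws.

The mass term appears in the operator $K=H^2+C^\dagger C$. Its upper diagonal block sends a vector field $f$ to
\beq
\nabla\times\nabla\times f-b\times(\bar b\times f)-\nabla(\nabla\cdot f)+b\,(\bar b\cdot f)=-\Delta f+|b|^2f~,
\eeq
where $\Delta$ is the Laplacian and we used that $b$ and $\bar b$ are parallel. Its upper off-diagonal block sends $f$ to
\beq
\nabla\times(b\times f)-b\times(\nabla\times f)+\nabla(b\cdot f)-b\,\nabla\cdot f=2(f\cdot\nabla)b-f\,\nabla\cdot b~.
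\eeq
No derivative of $f$ survives in the latter. The lower blocks are the complex conjugates of these. Denoting the spatial average by $\langle\ \rangle$, we get the exact identity
\beq
K=\Omega^2+U(\vx)~,\qquad \Omega=\sqrt{-\Delta+m_\gamma^2}~,\qquad
m_\gamma^2=\frac14\left\langle|\V|^2\right\rangle~,
\label{K}
\eeq
\beq
U=\begin{pmatrix}\frac14|\V|^2-m_\gamma^2&S\\ \bar S&\frac14|\V|^2-m_\gamma^2\end{pmatrix},\qquad
S_{ij}=\partial_i\partial_jw-\frac12\delta_{ij}\Delta w~.
\label{U}
\eeq
The matrix $U$ is Hermitian and bounded, and we write $a=\sup\|U(\vx)\|$. All the anisotropy and all the mixing of polarisations reside in $U$. It has zero average, because $S$ is a derivative of the bounded field $b$. It is not small, though: for a weak modulation, $S$ is of first order in $\Theta$, while $m_\gamma^2$ is of second order. Our task is to show that $m_\gamma$ nevertheless governs the propagation.

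For a constant vector, $K$ couples $\phi_+$ at wave vector $\vk$ only to $\phi_-$ at $\vk-\V$, and $\bar SS=|\V|^4/4$. With $\vec p=\vk-\V/2$, its eigenvalues are
\beq
\omega^2=|\vec p\,|^2+\frac12|\V|^2\pm\sqrt{\frac14|\V|^4+(\V\cdot\vec p\,)^2}~.
\label{cfjdisp}
\eeq
This is the known CFJ dispersion relation \cite{cfj,ak}, and provides a check on Eqs. (\ref{K},\ref{U}).

We consider two classes of backgrounds. To each we attach a norm $N$ on non-negative functions of the wave vector $\vq$, and we write $q=|\vq\,|$, $k=|\vk|$.

In the almost periodic class, $U=\sum_{\vq\neq0}U_{\vq}\,e^{i\vq\cdot\vx}$ with $\sum\|U_{\vq}\|<\infty$. This class contains every constant and every smooth periodic $\V$. We set
\beq
N(h)=\sum_{\vq}\|U_{\vq}\|\,h(\vq)~.
\label{NA}
\eeq

In the random class, the pair $(\V,w)$ is a stationary random field, $\V$ is ergodic, and $v$ and $a$ denote deterministic bounds. If only $\V$ is stationary, the pair becomes so on adding to $\Theta$ a constant uniformly distributed in $[0,2\pi)$. Let $\nu$ be the trace of the spectral measure of $U$, that is, its power spectrum. It is a finite measure, and it has no atom at $\vq=0$ since the averages of $U$ over large cubes tend to zero. We set
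\beq
N(h)=\left(\int h(\vq)^2\,\nu(d\vq)\right)^{1/2}.
\label{NR}
\eeq
In this class, norms of fields are understood as root mean squares over the realisations.

A signal is specified by a positive frequency Maxwell field $\psi$, of any polarisation and chosen independently of the realisation. Thus $H_0\psi=k\psi$ in Fourier space. We take $\|\psi\|=1$ and assume that the Fourier transform $\hat\psi$ vanishes for $k<\kappa$. The exact solution of Eqs. (\ref{field}) associated with it is $e^{-itH}P\psi$. We compare this solution with the same signal propagated by the dBP law, through
\beq
\varepsilon(t)=\left\|e^{-itH}P\psi-e^{-it\Omega}\psi\right\|~.
\eeq
The mismatch from the Bragg condition enters through
\beq
\delta_{\vq}(\vk)=k^2-|\vk+\vq\,|^2~,\qquad
h_\eta(\vq)^2=\int\frac{|\hat\psi(\vk)|^2}{\delta_{\vq}(\vk)^2+\eta^2}\,d^3k~.
\eeq
Finally, we say that the signal has concentration at most ${\cal A}$ if $|\hat\psi(\vk)|^2\leq{\cal A}\rho(k)$ for some isotropic probability density $\rho$ carried by $k\geq\kappa$. A beam filling uniformly a solid angle $4\pi/{\cal A}$ is an example.

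Our main result consists of three statements.

(i) {\it In both classes, for every signal, every $t$ and every $\eta>0$,}
\beq
\varepsilon(t)\leq\frac{v}{2\kappa}+\left(2+\frac{|t|}{\kappa}\sqrt{a^2+\eta^2}\right)N(h_\eta)~.
\label{main1}
\eeq

(ii) {\it In both classes, for any fixed ${\cal A}$ and $T$, $\varepsilon(t)$ tends to zero as $\kappa\to\infty$, uniformly over $|t|\leq T\kappa$ and over the signals of concentration at most ${\cal A}$. Whenever $N(q^{-1/2})$ is finite,}
\beq
\varepsilon(t)\leq\frac{v}{2\kappa}+\left(2+\frac{\sqrt2\,a|t|}{\kappa}\right)\sqrt{\frac{\pi{\cal A}}{4a\kappa}}\;N(q^{-1/2})~.
\label{main2}
\eeq

(iii) {\it In the almost periodic class, let $\Lambda=\big[\sum_{\vq}(\|U_{\vq}\|/q)^{2/3}\big]^{3/2}$, which is finite for every constant or smooth periodic $\V$. For signals of concentration at most ${\cal A}$,}
\beq
\varepsilon(t)\leq\frac{v}{2\kappa}+\frac2\kappa\sqrt{{\cal A}\Lambda\,(2\kappa+a|t|)}~.
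\label{main3}
\eeq

The mass produces a phase of order one at $t\sim\kappa/m_\gamma^2$. Equations (\ref{main2}) and (\ref{main3}) remain effective far beyond, on the time scales $\kappa^{3/2}$ and $\kappa^2$ respectively. Neither a weak modulation nor a Diophantine condition is assumed.

For proving (i), we may suppose that $\hat\psi$ also vanishes above some finite $k$, since the estimate does not involve this cut-off and passes to the limit. Let ${\cal S}$ be the space of such band limited Maxwell fields. On ${\cal S}$, the operators $k$ and $\Omega$ are bounded and not smaller than $\kappa$. We shall use the following fact twice. Let $A\geq0$ be self-adjoint, let $B\geq\kappa$ be bounded and self-adjoint, and let $X$ be bounded with range in the domain of $A$. Then
\beq
AX+XB=R\qquad\Longrightarrow\qquad X=\int_0^\infty e^{-sA}R\,e^{-sB}\,ds~,
\label{sylv}
\eeq
as follows from integrating the derivative of $e^{-sA}Xe^{-sB}$.

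We first show that $P$ hardly changes the signal. Let $Y$ be the restriction of $1-P$ to ${\cal S}$. Equation (\ref{H}) gives $(-H)Y+Yk=-(1-P)W$, and $-H\geq0$ on the range of $1-P$. Hence, by Eq. (\ref{sylv}),
\beq
\|Y\|\leq\frac{\|W\|}{\kappa}=\frac{v}{2\kappa}~.
\label{Y}
\eeq

We next remove $U$ at leading order by means of the bounded operator
\beq
G=-i\int_0^\infty e^{-\eta s}\,e^{is\Delta}\,U\,e^{-is\Delta}\,ds~.
\eeq
Differentiating $e^{ir\Delta}Ge^{-ir\Delta}$ at $r=0$ shows that $G$ preserves the domain of $\Delta$ and that $[-\Delta,G]=i\eta G-U$. Together with Eq. (\ref{K}), this yields
\beq
K(1+G)-(1+G)\Omega^2=(U+i\eta)\,G~.
\label{inter}
\eeq

A Fourier component $U_{\vq}\,e^{i\vq\cdot\vx}$ contributes to $G\psi$ the term $U_{\vq}\,e^{i\vq\cdot\vx}(\delta_{\vq}+i\eta)^{-1}\psi$, and $\|(\delta_{\vq}+i\eta)^{-1}\psi\|=h_\eta(\vq)$. In the almost periodic class, we add these terms by the triangle inequality. In the random class, the spectral components of $U$ are orthogonal in the mean and their matrix spectral measure is dominated by its trace $\nu$, so we add the squares. In either case, for any scalar function $f$ of $\vk$,
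\beq
\|Gf\psi\|\leq\sup_{k\geq\kappa}|f|\;N(h_\eta)~.
\label{G}
\eeq

We now return from $K$ to the true generator $H$. On ${\cal S}$, define $J=P(1+G)$ and $X=HJ-J\Omega$. Since $PC^\dagger=0$, we have $PK=H^2P$ on the domain of $\Delta$. Applying $P$ to Eq. (\ref{inter}), we obtain
\beq
HX+X\Omega=H^2J-J\Omega^2=P\,(U+i\eta)\,G~.
\eeq
The range of $X$ lies in that of $P$, where $H\geq0$, so Eq. (\ref{sylv}) applies. We have $\|U+i\eta\|\leq\sqrt{a^2+\eta^2}$, because $U$ is Hermitian. Taking $f=e^{-(s+i\tau)\Omega}$ in Eq. (\ref{G}) and integrating over $s$, we find for all real $\tau$
\beq
\left\|Xe^{-i\tau\Omega}\psi\right\|\leq\frac{\sqrt{a^2+\eta^2}}{\kappa}\,N(h_\eta)~.
\label{X}
\eeq
Writing $\psi_t=e^{-it\Omega}\psi$, Duhamel's formula for $e^{-itH}J\psi-J\psi_t$ gives
\beq
e^{-itH}P\psi-\psi_t=-Y\psi_t+PG\psi_t-e^{-itH}PG\psi-i\int_0^te^{-i(t-\tau)H}X\psi_\tau\,d\tau~.
\eeq
The first term is bounded by Eq. (\ref{Y}), the next two by Eq. (\ref{G}), and the last by Eq. (\ref{X}). This proves (i).

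For (ii), we write $\delta_{\vq}=-2kq\,y$, where $y$ is $q/2k$ plus the cosine of the angle between $\vk$ and $\vq$. When $\vk$ runs over a sphere, $y$ is uniformly distributed on an interval of length 2. Extending the integration over $y$ to the whole line, we get
\beq
h_\eta(\vq)^2\leq\min\left(\frac1{\eta^2}\,,\ \frac{\pi{\cal A}}{4\kappa q\eta}\right).
\label{h}
\eeq
At fixed $\eta$, the right-hand side is bounded and tends to zero with $1/\kappa$ for every $\vq\neq0$. By dominated convergence, $N(h_\eta)$ tends to zero, and Eq. (\ref{main1}) gives the first claim. The choice $\eta=a$ gives Eq. (\ref{main2}).

For (iii), we introduce the weights $\pi_{\vq}=(\|U_{\vq}\|/q\Lambda)^{2/3}$, whose sum is one, and a number $\sigma>0$. We remove from $\hat\psi$ the wave vectors such that $|y|<\sigma\pi_{\vq}$ for some $\vq$. They cover at most a fraction $\sigma$ of each sphere. The removed part has thus norm at most $\sqrt{{\cal A}\sigma}$, and contributes at most twice as much to $\varepsilon$. For the remaining part, integration over $|y|\geq\sigma\pi_{\vq}$ gives
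\beq
h_\eta(\vq)^2\leq\frac{\cal A}{4\kappa^2q^2\sigma\pi_{\vq}}~,\qquad
N(h_\eta)\leq\frac{\Lambda}{2\kappa}\sqrt{\frac{\cal A}{\sigma}}~.
\eeq
We apply (i) to this part and let $\eta\to0$, obtaining
\beq
\varepsilon(t)\leq\frac v{2\kappa}+2\sqrt{{\cal A}\sigma}+\left(2+\frac{a|t|}\kappa\right)\frac{\Lambda}{2\kappa}\sqrt{\frac{\cal A}{\sigma}}~.
\eeq
The minimum over $\sigma$ is Eq. (\ref{main3}), and the proof is complete.

We turn to the delays. Under $e^{-it\Omega}$, both polarisations have the group velocity $\vk/\Omega$. For a source at distance $\ell$ and two frequencies $\omega_A,\omega_B\gg m_\gamma$, the delay is
\beq
\Delta t=\frac{\ell\,\langle|\V|^2\rangle}{8}\left(\frac1{\omega_A^2}-\frac1{\omega_B^2}\right).
\label{delay}
\eeq
Since $T$ is arbitrary in (ii), the lag may amount to any number of wavelengths while the error tends to zero. Hence $m_\gamma$ is the mass that a time of flight measurement would return.

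For a constant vector, $m_\gamma=|\V|/2$, or $m_\gamma^2=-{\cal V}^\mu{\cal V}_\mu/4$ in any frame. Here $a=\|U_{\pm\V}\|=|\V|^2/2$. Let $\theta$ be the angle between $\vk$ and $\V$, and suppose that $|\cos\theta|\geq c_0\geq|\V|/\kappa$ throughout the signal. Then $|\delta_{\pm\V}|\geq c_0\kappa|\V|$, and (i) gives
\beq
\varepsilon(t)\leq\frac{|\V|}{2\kappa}+\left(2+\frac{|\V|^2|t|}{2\kappa}\right)\frac{|\V|}{c_0\kappa}~.
\eeq
The angular factor $(2+\cos^2\theta)/4$ in the delay of \cite{bonetti1} is therefore replaced by the constant $1/4$. This agrees with the case of parallel propagation in \cite{bonetti2} and with \cite{mv}. The masses $0$ and $|\V|$, found in \cite{bonetti1} at $\theta=\pi/2$, belong to the narrow belt $|\cos\theta|\lesssim|\V|/\kappa$.

The constant vector also shows that the time scale in (iii) cannot be improved. At fixed $\theta\neq\pi/2$, each circular polarisation follows one root of Eq. (\ref{cfjdisp}), up to an admixture $O(1/k)$. Expanding these roots, we find
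\beq
\omega=\Omega\pm\frac{|\V|^3}{16k^2\cos\theta}+O(k^{-3})~,
\eeq
with opposite signs for $\phi_+$ and $\phi_-$. At times of order $\kappa^2$, the two polarisations acquire a relative phase of order one, which no value of the mass can absorb.

We can now separate mass from birefringence. By Eq. (\ref{phi}), the polarisation turns between emission and reception by half the difference of the values of $\Theta$. For a periodic vector, write $\Theta=\langle\V\rangle\cdot\vx+2\beta(\vx)$ with $\beta$ periodic. The first term gives a rotation growing with the distance, and the second a bounded one. On the other hand,
\beq
m_\gamma^2=\frac14\big|\langle\V\rangle\big|^2+\left\langle|\nabla\beta|^2\right\rangle~.
\label{split}
\eeq
The CMB limit \cite{caloni} bears on the first term only. At given mean, the constant vector is thus the background with the smallest mass. If $\beta$ contains no wave number above $q_{\max}$, the second term is at most $q_{\max}^2\langle\beta^2\rangle$ by Parseval's identity, with equality for a single harmonic. A large mass is compatible with a small rotation, provided that the modulation is short enough.

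As an example, we take $\Theta=\Theta_0\sin(q_0z)$ with $0<\Theta_0\leq10^{-2}$, so that $m_\gamma=\Theta_0q_0/\sqrt8$. The rotation is at most $\Theta_0$ at any distance. The harmonics of $w$ are the Bessel functions $J_j(\Theta_0)$, bounded by $(\Theta_0/2)^{|j|}/|j|!$. From Eq. (\ref{U}), the harmonics of $U$ satisfy
\beq
\|U_j\|\leq\frac{j^2q_0^2}{2}\,|J_j(\Theta_0)|+\frac{\Theta_0^2q_0^2}{16}\,\delta_{|j|,2}~,\qquad
a\leq\sum_j\|U_j\|\leq0.507\,\Theta_0q_0^2~.
\eeq
Let the signal, however narrow, obey $|k_z|\geq c_0k$, with $n=c_0\kappa/q_0\geq10$. We choose $\eta=\Theta_0q_0^2/10$. For $|j|\leq n$, the mismatch is at least $c_0\kappa q_0$, and these harmonics contribute at most $0.507\,\Theta_0/n$ to $N(h_\eta)$. For $|j|>n$, we use $h_\eta\leq1/\eta$, and the factorial decay bounds the contribution by $10^{-3}\Theta_0/n$. Denoting by $\Phi=m_\gamma^2|t|/2\kappa$ the phase due to the mass, Eq. (\ref{main1}) becomes
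\beq
\varepsilon(t)\leq\frac{5\,(m_\gamma+q_0\Phi)}{c_0\kappa}~.
\label{example}
\eeq

We set $m_\gamma=10^{-19}$ eV, $\Theta_0=10^{-4}$ and $c_0=0.1$. Then $q_0=2.8\times10^{-15}$ eV, a period of $4\times10^8$ m. At 1 MHz and 4 kpc, the distance adopted in \cite{bonetti1}, we have $\Phi=7.6\times10^{-4}$ and a delay of 120 ps, while $\varepsilon<3\times10^{-8}$. The error is more than four orders of magnitude below the effect. Ray optics could not justify this conclusion, since the diffraction parameter $q_0^2t/\kappa$ exceeds $10^6$. For comparison, a constant vector at the CMB limit gives less than $10^{-42}$ s in Eq. (\ref{delay}).

Equations (\ref{field}) are conformally invariant. All our results therefore hold in a spatially flat expanding universe, for a background at rest in comoving coordinates, with $t$ the conformal time. For CMB photons at 150 GHz crossing 14 Gpc, Eq. (\ref{example}) gives $\varepsilon<10^{-11}$, so that their rotation is indeed limited to $0.006^\circ$. The delay grows with the redshift $z$ as $\int dz/{\cal H}(z)$, where ${\cal H}$ is the Hubble rate. The integrand carries instead a further factor $(1+z)^{-2}$ for a dBP photon, and $1+z$ for a fully ionised intergalactic medium. In principle, this distinguishes the three sources of dispersion.

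The search for a photon mass has mostly relied on static fields, as in the solar wind limit of about $10^{-18}$ eV \cite{ryutov}. Such limits presuppose the dBP Lagrangian and do not carry over directly, because $m_\gamma$ describes frequencies well above the wave numbers of the background. It implies neither a gap at zero momentum nor a third polarisation. Direct limits on the CFJ vector that do not rest on cosmic polarimetry are of order $10^{-15}$ eV from the geomagnetic field \cite{carvalho} and $10^{-16}$ eV from burst dispersion \cite{ribeiro}. They were derived for a constant vector, and lie well above the value $v=2.8\times10^{-19}$ eV of our example.

To summarise, we have proved that a static, statistically homogeneous CFJ background gives high frequency light the gauge invariant mass $\langle|\V|^2\rangle^{1/2}/2$, the same for both polarisations and all beam directions. The constant vector of \cite{bonetti1} is the special case in which this mass is tied to a cumulative rotation. With a modulated vector, the delay proposed there is recovered in full, and the rotation stays bounded.

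Some limitations should be kept in mind. We have not treated time dependent backgrounds or the tensor backgrounds of the even sector, nor surveyed every constraint on a modulated vector. In the Galaxy, the delay must still be extracted from a much larger plasma dispersion with the same frequency dependence. Moreover, the background is prescribed, as is customary in the SME. If it were a dynamical axion with photon coupling $g$, its gradient energy density $2m_\gamma^2/g^2$ would far exceed that of dark matter for the values of our example and the allowed $g$. Whether a SuSy breaking sector can sustain such a modulation remains an open question.

\end{document}
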